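\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand\kk{\Bbbk}
\newcommand\id{\mathsf{id}}
\newcommand\g{\mathfrak{g}}
\newcommand\sH{\mathsf{H}}
\newcommand\sB{\mathsf{B}}
\newcommand\D{\mathrm{D}}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\gen[1]{\langle#1\rangle}
\newcommand\newterm[1]{\textbf{\itshape#1}}

\title{The Nakayama automorphism of a Frobenius algebra\\ as the square of an antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

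\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A finite-dimensional algebra $A$ over a field $\kk$ is a \newterm{Frobenius algebra} if it carries a non-degenerate bilinear form with $\gen{ab,c}=\gen{a,bc}$. The asymmetry of the form is measured by the \newterm{Nakayama automorphism} $\sigma$, defined by $\gen{a,b}=\gen{b,\sigma(a)}$. Masaru Osima found in 1951 that $\sigma$ fixes the center of $A$, and Mariano Suárez-Álvarez proved in \cite{SA} that it fixes all of the Hochschild cohomology $\HH^*(A)$. Cases in which $\sigma$ is semisimple go back to \cite{GG,LZZ,Vo}. The result is now understood as a property of Serre duality. Alexander Perry \cite{Pe} had shown that the Serre functor of a proper category acts trivially on Hochschild cohomology, and Marco Armenta \cite{Ar} has shown that, for every finite-dimensional algebra, the left and right actions of $\HH^*(A)$ on the dual bimodule $\D A$ agree.

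These are statements about cohomology. The automorphism $\sigma$ also induces an automorphism $\sigma^\sharp$ of the Hochschild complex $C^*(A)$, which carries much more structure. It is a differential graded (dg) algebra; after a shift it is the dg Lie algebra that governs the deformations of $A$; and both are parts of a $B_\infty$-algebra structure. The last statement means that the bar construction $\sH(A)$ of $C^*(A)$ is a dg Hopf algebra. We write $S$ for its antipode, and call two morphisms \newterm{homotopic} if they become equal when quasi-isomorphisms are inverted. Our main result determines the action of $\sigma$ on all this structure.

\begin{Theorem}\label{thm:main}
Let $A$ be a Frobenius algebra over any field, with Nakayama automorphism $\sigma$. As an automorphism of the $B_\infty$-algebra $C^*(A)$, the map $\sigma^\sharp$ is homotopic to $S^2$. In particular, it is homotopic to the identity as an automorphism of the dg Lie algebra $C^{*+1}(A)$.
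\end{Theorem}

The linear component of $S^2$ is the identity, so passing to cohomology gives back the theorem of \cite{SA}. Its quadratic component is minus the Gerstenhaber bracket.

The Frobenius hypothesis plays a small role. Following Bernhard Keller \cite{Ke2}, one attaches to a suitable bimodule $X$ a morphism $X^\sharp$ of $B_\infty$-algebras, defined up to homotopy; we recall how in Subsection~\ref{ss:bimod}.

\begin{Theorem}\label{thm:dg}
Let $A$ be a dg algebra.
\begin{enumerate}
\item[(i)] If each $H^i(A)$ is finite-dimensional, then $(\D A)^\sharp$ is defined and is homotopic to $S^2$.
\item[(ii)] If $A$ is smooth, that is, perfect as a bimodule, and $A^!=\RHom_{A^e}(A,A^e)$, then $(A^!)^\sharp$ is defined and is homotopic to $S^{-2}$.
\item[(iii)] If $A$ is twisted Calabi--Yau, that is, smooth with $A^!\cong A_\mu[-d]$ for an automorphism $\mu$, then $\mu^\sharp$ is homotopic to $S^{-2}$.
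\end{enumerate}
In each case the induced automorphism of the dg Lie algebra $C^{*+1}(A)$ is homotopic to the identity.
\end{Theorem}

Part (i) lifts Armenta's theorem to cochains. Results on cohomology in the situation of (iii) are announced in \cite{SA}.

One would hope to replace $S^2$ by the identity in Theorem~\ref{thm:main}. This is impossible, even if we retain only the cup product. A \newterm{generator} of the Gerstenhaber bracket is a linear map $\Delta$ of degree $-1$ on $\HH^*(A)$ such that
\begin{equation}\label{eq:bv}
[a,b]=(-1)^{|a|}\bigl(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\bigr),
\end{equation}
and a generator with $\Delta^2=0$ is a \newterm{Batalin--Vilkovisky structure}. We will see that a homotopy from $\sigma^\sharp$ to the identity produces a generator, and in one family we can say exactly when either exists. Let $W\neq0$ be a finite-dimensional vector space with a non-degenerate bilinear form, and let $A(W)=\kk\oplus W\oplus\kk\omega$ be the graded algebra in which $vw=\gen{v,w}\omega$ for $v,w\in W$. It is Frobenius, $\gen{a,b}$ being the coefficient of $\omega$ in $ab$. Every local Frobenius algebra of Loewy length three with residue field $\kk$ has this form.

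\begin{Theorem}\label{thm:sharp}
If $2\neq0$ in $\kk$, the following conditions on $A=A(W)$ are equivalent:
\begin{enumerate}
\item[(a)] $\sigma$ is semisimple, that is, diagonalizable over the algebraic closure of $\kk$;
\item[(b)] $\sigma^\sharp$ is homotopic to the identity as a morphism of $B_\infty$-algebras;
\item[(c)] $\sigma^\sharp$ is homotopic to the identity as a morphism of $A_\infty$-algebras;
\item[(d)] the Gerstenhaber bracket of $\HH^*(A)$ has a generator;
\item[(e)] $\HH^*(A)$ has a Batalin--Vilkovisky structure.
\end{enumerate}
They fail for an algebra of dimension $4$. Over every field, they all fail for an algebra $A(W)$ of dimension $5$.
\end{Theorem}

That (a) implies (e), for every Frobenius algebra, is the theorem of Thierry Lambre, Guodong Zhou and Alexander Zimmermann \cite{LZZ}; see also Yury Volkov's \cite{Vo}. The authors of \cite{LZZ} asked whether semisimplicity can be dropped. It can for self-injective Nakayama algebras \cite{BIKLZ}. Estanislao Herscovich and Ziling Li state in \cite{HL} that the bracket of the Fomin--Kirillov algebra on three generators has no generator, and this is recorded in \cite{BIKLZ} as a negative answer in general.\footnote{We do not use this statement, and we have not been able to reconcile it with \cite{LZZ}: the Nakayama automorphism of that algebra preserves its $\mathbb Z\times S_3$-grading and therefore rescales the generators.} Theorem~\ref{thm:sharp} gives a converse to the theorem of \cite{LZZ} for a whole class of algebras.

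The proof of Theorem~\ref{thm:main} combines Keller's triangular matrix algebras \cite{Ke2} with the description of $\sH(A)$ by Ezra Getzler and John Jones \cite{GJ}. The new step is a formula for dualizing an action of this Hopf algebra. That squares of antipodes and Nakayama automorphisms are related is known for ordinary Hopf coactions from the work of Kenneth Chan, Chelsea Walton and James Zhang \cite{CWZ}, and our theorem may be read as a derived version of that relation. The antipode of a $B_\infty$-algebra has been used, for another purpose, in \cite{CLW}. The theorem also agrees with the picture from topological field theory in which the Serre functor is a full rotation of a framing \cite{Lu}, and with the framed $E_2$-structures on the cochains of Calabi--Yau categories \cite{BR}. We neither use nor prove an identification of $S^2$ with that rotation. Nor do we know whether (b) and (d) are equivalent for all Frobenius algebras.

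\bigskip
\noindent\textbf{Notations.} Differentials have degree $1$, $s$ is the suspension, and $\D=\Hom(-,\kk)$. The dual of a bimodule has $(b\xi a)(x)=\xi(axb)$, and $A_\mu$ is $A$ with its right action twisted by $\mu$. We write coproducts as $h_1\ot h_2$ and counits as $\eps$. Formulas with elements stand for composites of maps of graded vector spaces, and we omit the signs that the Koszul rule dictates unless we need them.

\section{Frobenius algebras and their Hochschild cochains}

The first two subsections recall the Hopf algebra $\sH(A)$ and its variant for bimodules. The third contains the main construction, from which Theorem~\ref{thm:main} follows in the fourth. The last one proves Theorem~\ref{thm:dg}.

\subsection{The Hopf algebra of cochains}

A \newterm{$B_\infty$-algebra} is a graded vector space $V$ together with a dg bialgebra structure on the tensor coalgebra $T^c(V)$ whose unit is the empty word $1$. A morphism is a morphism of dg bialgebras. It is \emph{strict} if it has the form $T^c(f)$, and it is a \emph{quasi-isomorphism} if its restriction to the complexes $V$ of primitive elements is one. The commutator makes $V$ a dg Lie algebra, and forgetting the product of $T^c(V)$ leaves an $A_\infty$-structure on $s^{-1}V$. Both constructions are functorial and preserve quasi-isomorphisms.

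Since $T^c(V)$ is conilpotent, it has a bijective antipode $S$, which commutes with the differential and with all morphisms. Thus $S^2$ is an automorphism of the $B_\infty$-algebra. It is the identity on $V$, where $S=-\id$.

Let $R$ be $\kk$ or $\kk\times\kk$, and let $T$ be a dg algebra over $\kk$ with a morphism $R\to T$. Let $\sB T=\bigoplus_{n\geq0}(sT)^{\ot_Rn}$ be its bar construction, a dg coalgebra over $R$, and put
\[
\g(T)=\Hom_{R\text{-}R}(\sB T,sT),\qquad \sH(T)=T^c(\g(T)).
\]
For $R=\kk$ we have $\g(T)=sC^*(T)$. Write $\pr:\sB T\to sT$ for the projection and $m=\pr\circ d$. There is a unique coalgebra map $\sH(T)\ot\sB T\to\sB T$ such that
\[
\pr(1\cdot w)=\pr(w),\qquad \pr([f]\cdot w)=f(w),\qquad \pr([f_1|\cdots|f_n]\cdot w)=0\quad(n\geq2).
\]
The element $[f_1|\cdots|f_n]$ acts by applying $f_1,\dots,f_n$, in this order and in all possible ways, to non-overlapping and possibly empty subwords of $w$. The \emph{braces} are $f\{g_1,\dots,g_n\}(w)=f([g_1|\cdots|g_n]\cdot w)$.

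By \cite[\S5.2]{GJ}, $\sH(T)$ has a dg bialgebra structure for which this map makes $\sB T$ a dg module coalgebra. The product is given by the braces. The differential $D$ has components $D_1(f)=[m,f]$ and $D_2(f,g)=m\{f,g\}$, which are the Hochschild differential and the cup product, up to sign. Consequently a graded subspace of $\g(T)$ that contains $m$ and is closed under braces is a $B_\infty$-subalgebra, and a linear map that preserves $m$ and the braces is a strict morphism. An automorphism $u$ of $T$ induces, by conjugation, a strict automorphism $u^\sharp$.

\begin{Lemma}\label{lem:univ}
Let $K$ be a conilpotent dg bialgebra, and suppose that $\sB T$ is a dg $K$-module coalgebra, with $K$ acting by $R$-bimodule maps. There is a unique morphism of dg bialgebras $\phi:K\to\sH(T)$ such that $h\cdot w=\phi(h)\cdot w$.
\end{Lemma}

\begin{proof}
The coalgebra $\sB T$ is cofree among conilpotent coalgebras over $R$. Hence coalgebra maps $K\ot\sB T\to\sB T$ for which $1$ acts as the identity correspond to linear maps $\ker\eps\to\g(T)$, namely $h\mapsto\pr(h\cdot-)$. These correspond in turn to coalgebra maps $\phi:K\to\sH(T)$. This gives $\phi$ and its uniqueness as a coalgebra map. The coalgebra maps $h\ot h'\mapsto\phi(hh')$ and $h\ot h'\mapsto\phi(h)\phi(h')$ induce the same action, so they are equal for the same reason. Finally, as both actions are chain maps, the values of the $\phi$-coderivation $D\phi-\phi d$ act by zero. Its projection to $\g(T)$ therefore vanishes, and so does the coderivation.
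\end{proof}

\subsection{The action of bimodules}\label{ss:bimod}

Let $\Lambda$ and $\Gamma$ be dg algebras, let $X$ be a dg $\Lambda$-$\Gamma$-bimodule, and put $P=\sB\Lambda$ and $Q=\sB\Gamma$. We write $\tau$ for the canonical twisting cochains $P\to\Lambda$ and $Q\to\Gamma$. The two-sided bar construction $M(X)=P\ot X\ot Q$ is a dg $P$-$Q$-bicomodule, with differential
\begin{equation}\label{eq:diff}
d(\alpha\ot x\ot\beta)=d_{\ot}(\alpha\ot x\ot\beta)+\alpha_1\ot\tau(\alpha_2)x\ot\beta-\alpha\ot x\tau(\beta_1)\ot\beta_2 ,
\end{equation}
where $d_\ot$ is the differential of the tensor product. Let $\pi=\eps\ot\id\ot\eps:M(X)\to X$. Composition with $\pi$ identifies bicomodule maps into $M(X)$ with linear maps into $X$. The complex $\Hom_{P\text{-}Q}(M(X),M(Y))$ of bicomodule maps is thus the usual bar complex computing $\RHom_{\Lambda\ot\Gamma^{\mathrm{op}}}(X,Y)$. We call it $E(X,Y)$, or $E(X)$ if $Y=X$.

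Let $T=\left(\begin{smallmatrix}\Lambda&X\\0&\Gamma\end{smallmatrix}\right)$, let $R=\kk\times\kk$, and write $\sH(\Lambda,X,\Gamma)$ for $\sH(T)$. We have
\[
\sB T=P\oplus sM(X)\oplus Q,\qquad \g(T)=\g(\Lambda)\oplus E(X)\oplus\g(\Gamma),
\]
and the two outer projections are strict morphisms
\[
\sH(\Lambda)\xleftarrow{\ p\ }\sH(\Lambda,X,\Gamma)\xrightarrow{\ q\ }\sH(\Gamma).
\]
Suppose given a conilpotent dg bialgebra $K$ and morphisms $K\to\sH(\Lambda)$ and $K\to\sH(\Gamma)$, through which $K$ acts on $P$ and $Q$. A \newterm{compatible action} on $M(X)$ is a dg $K$-module structure for which both coactions are $K$-linear, with $K$ acting diagonally on tensor products. Lemma~\ref{lem:univ} says that
\begin{equation}\label{eq:univ}
\begin{minipage}{.85\linewidth}\itshape
compatible actions on $M(X)$ correspond bijectively to morphisms $K\to\sH(\Lambda,X,\Gamma)$ whose composites with $p$ and $q$ are the given ones.
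\end{minipage}
\end{equation}
When $q$ is a quasi-isomorphism we define $X^\sharp=pq^{-1}$, a morphism in the homotopy category. This construction and the next two lemmas are essentially those of \cite{Ke2}.

\begin{Lemma}\label{lem:diag}
For every dg algebra $A$, the morphisms $p,q:\sH(A,A,A)\to\sH(A)$ are quasi-isomorphisms, and there is a strict morphism $\iota:\sH(A)\to\sH(A,A,A)$ with $p\iota=q\iota=\id$.
\end{Lemma}

\begin{proof}
On primitive elements, the kernels of $p$ and $q$ are the cones of two maps $C^*(A)\to E(A)$. Up to sign, these are obtained by applying $\Hom_{A^e}(-,A)$ to the two maps $\mathcal B\ot_A\mathcal B\to\mathcal B$ given by the augmentation of the bar resolution $\mathcal B\to A$. They are therefore quasi-isomorphisms.

An element of $sM(A)=P\ot sA\ot P$ is a combination of words with one marked letter. For $f\in\g(A)$ let $\iota(f)=(f,f',f)$, where $f'$ applies $f$ after forgetting the mark. When cochains are inserted in a marked word, exactly one letter of the result contains the marked letter, and insertions in the marked word correspond bijectively to insertions in the unmarked one. Hence $\iota$ preserves braces. It clearly preserves $m$.
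\end{proof}

In particular $p$ and $q$ are homotopic, so the diagonal bimodule has $A^\sharp=\id$.

\begin{Lemma}\label{lem:inv}
If $X$ and $Y$ are isomorphic, up to a shift, in the derived category of bimodules, then $X^\sharp$ is defined if and only if $Y^\sharp$ is, and the two are then equal.
\end{Lemma}

\begin{proof}
The bicomodules $M(sX)$ and $sM(X)$ are isomorphic, so the case of a shift follows from \eqref{eq:univ}. By taking mapping cylinders, we may then assume that $X\subseteq Y$ and that $Y/X$ is acyclic. Let $V$ be the $B_\infty$-subalgebra of $\g(\Lambda)\oplus E(Y)\oplus\g(\Gamma)$ formed by the cochains whose middle component maps $M(X)$ into $X$. Its inclusion has cokernel $E(X,Y/X)$. Restriction from $V$ to $\g(\Lambda)\oplus E(X)\oplus\g(\Gamma)$ is a surjective strict morphism with kernel $E(Y/X,Y)$. Both complexes are acyclic, and both morphisms commute with $p$ and $q$.
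\end{proof}

\subsection{Duality}

The following result needs no finiteness hypothesis.

\begin{Proposition}\label{prop:dual}
For every dg $\Lambda$-$\Gamma$-bimodule $X$ there is a morphism of $B_\infty$-algebras
\[
\Phi:\sH(\Lambda,X,\Gamma)\to\sH(\Gamma,\D X,\Lambda)\qquad\text{with}\qquad p\Phi=S^2q,\quad q\Phi=p.
\]
If each $H^i(X)$ is finite-dimensional, then $\Phi$ is a quasi-isomorphism.
\end{Proposition}

The square of the antipode appears because the actions of $\Lambda$ and $\Gamma$ change sides under duality, while the Hopf algebra is not cocommutative.

\begin{proof}
Let $K=\sH(\Lambda,X,\Gamma)$. It acts on $P$ and $Q$ through $p$ and $q$, and compatibly on $M=M(X)$. By \eqref{eq:univ}, we need an action on $N=M(\D X)=Q\ot\D X\ot P$ that is compatible with the action on $P$ and with the action on $Q$ twisted by $S^2$. We will obtain it as the transpose of an action on the complex
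\[
L=\Hom_{P\text{-}Q}(P\ot Q,M).
\]

\emph{First step: an action on $L$.} For $F\in L$ and $h\in K$ put
\[
(Fh)(\alpha\ot\beta)=S(h_2)\cdot F\bigl(h_3\alpha\ot S^2(h_1)\beta\bigr).
\]
The coactions on $M$ are $K$-linear, $F$ is colinear, and $S$ reverses coproducts. The left and right coactions therefore send this element to
\begin{align*}
&S(h_3)h_4\alpha_1\ot S(h_2)\cdot F\bigl(h_5\alpha_2\ot S^2(h_1)\beta\bigr)=\alpha_1\ot(Fh)(\alpha_2\ot\beta),\\
&S(h_4)\cdot F\bigl(h_5\alpha\ot S^2(h_1)\beta_1\bigr)\ot S(h_3)S^2(h_2)\beta_2=(Fh)(\alpha\ot\beta_1)\ot\beta_2 ,
\end{align*}
respectively. In the second line we used $S(h_2)S^2(h_1)=S(S(h_1)h_2)=\eps(h)$. Thus $Fh\in L$. We have $F1=F$, and for $h,k\in K$
\[
((Fh)k)(\alpha\ot\beta)=S(k_2)S(h_2)\cdot F\bigl(h_3k_3\alpha\ot S^2(h_1)S^2(k_1)\beta\bigr)=(F(hk))(\alpha\ot\beta).
\]
The map $L\ot K\to L$ is built from chain maps, so $L$ is a right dg $K$-module.

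\emph{Second step: a pairing.} For $F\in L$ write $\bar F=\pi F$. This can be any homogeneous linear map $P\ot Q\to X$, and $F(\alpha\ot\beta)=\alpha_1\ot\bar F(\alpha_2\ot\beta_1)\ot\beta_2$. Define $N\ot L\to\kk$ by
\[
(\beta\ot\xi\ot\alpha\mid F)=\xi\bigl(\bar F(\alpha\ot\beta)\bigr).
\]
An element of $N$ that pairs to zero with all of $L$ is zero. We claim that the pairing is a chain map. This is clear for the parts of the differentials that do not involve $\tau$. By \eqref{eq:diff}, the terms of $(d(\beta\ot\xi\ot\alpha)\mid F)$ and of $(\beta\ot\xi\ot\alpha\mid dF)$ that do involve $\tau$ are, respectively,
\begin{align*}
&(\tau(\beta_2)\xi)\bigl(\bar F(\alpha\ot\beta_1)\bigr)-(\xi\tau(\alpha_1))\bigl(\bar F(\alpha_2\ot\beta)\bigr),\\
&\xi\bigl(\tau(\alpha_1)\bar F(\alpha_2\ot\beta)\bigr)-\xi\bigl(\bar F(\alpha\ot\beta_1)\tau(\beta_2)\bigr).
\end{align*}
They cancel, by the definition of the bimodule $\D X$.

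\emph{Third step: the action on $N$.} Define $n(h;\beta,\xi,\alpha)\in\D X$ and a map $K\ot N\to N$ by
\begin{align}
&n(h;\beta,\xi,\alpha)(x)=\xi\pi\Bigl(S(h_2)\cdot\bigl(h_3\alpha\ot x\ot S^2(h_1)\beta\bigr)\Bigr),\label{eq:n}\\
&h\cdot(\beta\ot\xi\ot\alpha)=S^2(h_1)\beta_1\ot n(h_2;\beta_2,\xi,\alpha_1)\ot h_3\alpha_2.\label{eq:act}
\end{align}
Let $\nu=\beta\ot\xi\ot\alpha$. Expanding the definitions shows that $(h\nu\mid F)$ and $(\nu\mid Fh)$ are both equal to
\[
\xi\pi\Bigl(S(h_3)\cdot\bigl(h_4\alpha_1\ot\bar F(h_5\alpha_2\ot S^2(h_1)\beta_1)\ot S^2(h_2)\beta_2\bigr)\Bigr).
\]
By the first two steps, \eqref{eq:act} therefore makes $N$ a left dg $K$-module. The shape of \eqref{eq:act} shows that both coactions are $K$-linear when $K$ acts on $Q$ through $S^2q$ and on $P$ through $p$. This gives $\Phi$.

\emph{Last step.} On primitive elements, $\Phi$ maps $E(X)$ to $E(\D X)$ and induces the identity on the quotient $\g(\Lambda)\oplus\g(\Gamma)$. An element $f\in E(X)$ acts by zero on $P$ and $Q$, so \eqref{eq:n} gives $n(f;\beta,\xi,\alpha)(x)=-\xi(\pi f(\alpha\ot x\ot\beta))$. Under the evident isomorphism $E(\D X)\cong E(X,\D\D X)$, the restriction of $\Phi$ to $E(X)$ is thus minus the map induced by $X\to\D\D X$. That is a quasi-isomorphism when each $H^i(X)$ is finite-dimensional.
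\end{proof}

\subsection{The action of the Nakayama automorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bijection $\lambda:A\to\D A$ with $\lambda(a)(b)=\gen{a,b}$ satisfies $\lambda(axb)=\sigma(a)\lambda(x)b$. The triple $(\sigma,\lambda,\id)$ is therefore an isomorphism of triangular matrix algebras. It induces a strict isomorphism
\[
j:\sH(A,A,A)\to\sH(A,\D A,A)\qquad\text{with}\qquad pj=\sigma^\sharp p,\quad qj=q.
\]
Let $\Theta=j^{-1}\Phi\iota:\sH(A)\to\sH(A,A,A)$. Lemma~\ref{lem:diag} and Proposition~\ref{prop:dual} give the equalities
\[
q\Theta=q\Phi\iota=p\iota=\id,\qquad \sigma^\sharp p\Theta=p\Phi\iota=S^2q\iota=S^2 .
\]
As $p$ and $q$ are homotopic, $S^2=\sigma^\sharp p\Theta$ is homotopic to $\sigma^\sharp q\Theta=\sigma^\sharp$. The claim about dg Lie algebras follows on restricting to primitive elements, where $S^2$ is the identity.
\end{proof}

Notice that the homotopy is the single morphism $\Theta$, and that \eqref{eq:n} makes it explicit.

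\subsection{Proper and smooth algebras}

To treat smooth algebras we need a second duality. For a dg $\Lambda$-$\Gamma$-bimodule $X$, put $X^!=E(X,\Lambda\ot\Gamma)$, where $\Lambda\ot\Gamma$ has its outer bimodule structure. Its elements are the bicomodule maps
\[
F:z\in M(X)\mapsto F'(z)\ot F''(z)\in(P\ot\Lambda)\ot(\Gamma\ot Q),
\]
and it is a dg $\Gamma$-$\Lambda$-bimodule with $(bFa)(z)=F'(z)a\ot bF''(z)$. For the diagonal bimodule this is a model of the object $A^!$ of Theorem~\ref{thm:dg}.

\begin{Proposition}\label{prop:shriek}
There is a morphism of $B_\infty$-algebras
\[
\Phi^!:\sH(\Lambda,X,\Gamma)\to\sH(\Gamma,X^!,\Lambda)\qquad\text{with}\qquad p\Phi^!=S^{-2}q,\quad q\Phi^!=p.
\]
If the bimodule $X$ is perfect, then $\Phi^!$ is a quasi-isomorphism.
\end{Proposition}

\begin{proof}
The Hopf algebra $K=\sH(\Lambda,X,\Gamma)$ acts compatibly on $M(X)$, and also on $M(\Lambda)=P\ot\Lambda\ot P$ and $M(\Gamma)=Q\ot\Gamma\ot Q$ through $\iota p$ and $\iota q$. Let
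\[
G=\Hom_{P\text{-}Q}\bigl(M(X),M(\Lambda)\ot M(\Gamma)\bigr),
\]
where we use the two outermost coactions on the target. For $U\in G$ put
\[
(hU)(z)=\bigl(h_3\ot S^{-2}(h_1)\bigr)\cdot U\bigl(S^{-1}(h_2)z\bigr).
\]
Write $z_{(-1)}\ot z_{(0)}$ and $z_{(0)}\ot z_{(1)}$ for the coactions on $z$. The left and right coactions send $(hU)(z)$ to
\begin{align*}
&h_4S^{-1}(h_3)z_{(-1)}\ot\bigl(h_5\ot S^{-2}(h_1)\bigr)\cdot U\bigl(S^{-1}(h_2)z_{(0)}\bigr)=z_{(-1)}\ot(hU)(z_{(0)}),\\
&\bigl(h_5\ot S^{-2}(h_1)\bigr)\cdot U\bigl(S^{-1}(h_4)z_{(0)}\bigr)\ot S^{-2}(h_2)S^{-1}(h_3)z_{(1)}=(hU)(z_{(0)})\ot z_{(1)},
\end{align*}
because $h_2S^{-1}(h_1)=\eps(h)=S^{-2}(h_1)S^{-1}(h_2)$. Thus $hU\in G$. Since $S^{-1}$ reverses products and $S^{-2}$ preserves them, $G$ is a left dg $K$-module.

We embed $N=M(X^!)=Q\ot X^!\ot P$ in $G$ by
\[
(\beta\ot F\ot\alpha)(z)=(F'(z)\ot\alpha)\ot(\beta\ot F''(z)).
\]
By \eqref{eq:diff} this is a chain map. Let $y\in K$, $u\in P\ot\Lambda$ and $v\in\Gamma\ot Q$. The $K$-linearity of the coactions on $M(\Lambda)$ and $M(\Gamma)$ gives
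\begin{align*}
&y\cdot(u\ot\alpha)=(\id\ot\eps)\bigl(y_1\cdot(u\ot\alpha_1)\bigr)\ot y_2\alpha_2,\\
&y\cdot(\beta\ot v)=y_1\beta_1\ot(\eps\ot\id)\bigl(y_2\cdot(\beta_2\ot v)\bigr).
\end{align*}
Let $n(h;\beta,F,\alpha)\in X^!$ be the composite of $h\cdot(\beta\ot F\ot\alpha)\in G$ with the counits of the two inner factors $P$ and $Q$. The last two equalities show that
\[
h\cdot(\beta\ot F\ot\alpha)=S^{-2}(h_1)\beta_1\ot n(h_2;\beta_2,F,\alpha_1)\ot h_3\alpha_2 .
\]
Hence $N$ is a dg submodule of $G$, and the action on it is compatible with $S^{-2}q$ and $p$. Now \eqref{eq:univ} gives $\Phi^!$.

An element $f\in E(X)$ acts on $G$ by $U\mapsto-U\circ f$. The restriction $E(X)\to E(X^!)$ of $\Phi^!$ therefore induces on cohomology minus the map given by the functor $\RHom_{\Lambda\ot\Gamma^{\mathrm{op}}}(-,\Lambda\ot\Gamma)$, which is fully faithful on perfect bimodules. On the quotient $\g(\Lambda)\oplus\g(\Gamma)$ the morphism $\Phi^!$ induces the identity.
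\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dg}]
In case (i), apply Proposition~\ref{prop:dual} to the diagonal bimodule. Both $\Phi$ and $q\Phi=p$ are quasi-isomorphisms, so $q:\sH(A,\D A,A)\to\sH(A)$ is one too. As $q\Phi\iota=\id$, we get $(\D A)^\sharp=p\Phi\iota=S^2$ in the homotopy category. The same argument with Proposition~\ref{prop:shriek} proves (ii).

In case (iii), the triple $(\mu,\mu,\id)$ is an isomorphism from $(A,A,A)$ to $(A,A_\mu,A)$, so $(A_\mu)^\sharp=\mu^\sharp$ by Lemma~\ref{lem:diag}. The claim now follows from (ii) and Lemma~\ref{lem:inv}. The last statement of the theorem is again obtained by restricting to primitive elements.
\end{proof}

\section{Generators for the Gerstenhaber bracket}

We now show that $S^2$ cannot be replaced by the identity. We will use a theorem of Kenji Lef\`evre-Hasegawa \cite[Corollaire 1.3.1.3]{LH}; see also \cite[\S3.7]{Ke1}. Over a field, two $A_\infty$-morphisms $F$ and $F'$ become equal when quasi-isomorphisms are inverted if and only if, on the reduced bar constructions, $F-F'=D\theta+\theta D$ for some $(F,F')$-coderivation $\theta$ of degree $-1$.

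\subsection{An obstruction}

\begin{Proposition}\label{prop:obs}
Let $A$ be an algebra, and let $n$ be an integer that is not zero in $\kk$. If $S^{2n}$ is homotopic to the identity as an $A_\infty$-morphism, then the bracket of $\HH^*(A)$ has a generator. In particular, this is so if $A$ is Frobenius and $(\sigma^\sharp)^n$ is homotopic to the identity as an $A_\infty$-morphism.
\end{Proposition}

\begin{proof}
For $f,g\in\g(A)$, the product in $\sH(A)$ is
\[
[f]\cdot[g]=[f|g]+(-1)^{|f||g|}[g|f]+[f\{g\}].
\]
The antipode identity gives $S[f|g]=[f]\cdot[g]-[f|g]=(-1)^{|f||g|}[g|f]+[f\{g\}]$. Applying $S$ again we find
\[
S^2[f|g]=[f|g]-\bigl[f\{g\}-(-1)^{|f||g|}g\{f\}\bigr].
\]
So $S^{2n}$ has linear component $\id$ and quadratic component $-n[f,g]$.

Suppose that $S^{2n}-\id=D\theta+\theta D$, and let $\theta_i:\g(A)^{\ot i}\to\g(A)$ be the components of $\theta$. On words of length one this says that $D_1\theta_1+\theta_1D_1=0$, so $\theta_1$ acts on cohomology. On a word $[f|g]$ made of cocycles it says that
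\[
-n[f,g]=\theta_1D_2(f,g)+D_2(\theta_1f,g)+(-1)^{|f|}D_2(f,\theta_1g)+D_1\theta_2(f,g).
\]
We have $D_2(sa,sb)=\eta(-1)^{|a|}s(ab)$, where the sign $\eta$ depends only on the convention for the bar differential. The operator $\Delta=-\eta n^{-1}s^{-1}\theta_1s$ therefore satisfies \eqref{eq:bv} on cohomology. The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Graded algebras}

Let $A$ be an ordinary algebra with a grading by the non-negative integers, and let $e$ be its Euler derivation, which multiplies a homogeneous element by its degree. A cochain has \emph{weight} $i$ if it raises degrees by $i$, and then $[e,b]=ib$. Suppose that $\Delta$ is a generator, and let $t$ be the central element $\Delta(e)$. Taking $a=e$ in \eqref{eq:bv}, we see that
\begin{equation}\label{eq:euler}
(t-i)\,b=e\,\Delta(b)\qquad\text{for each class $b$ of weight $i$ such that $eb=0$.}
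\end{equation}
This is all that our examples use, and we do not assume that $\Delta$ preserves weights. We write $t_0$ for the component of $t$ of degree zero.

\subsubsection{An example: local algebras of Loewy length three}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:sharp}]
The implications (b)$\Rightarrow$(c) and (e)$\Rightarrow$(d) are clear, (c)$\Rightarrow$(d) is Proposition~\ref{prop:obs}, and (a)$\Rightarrow$(e) is the main theorem of \cite{LZZ}.

Assume (a); we argue as in \cite{LZZ,Vo}. The map $\sigma^\sharp$ is semisimple on each $C^n(A)$, so $C^*(A)$ is the direct sum of the fixed subcomplex and the image of $\id-\sigma^\sharp$. On the second summand $\id-\sigma^\sharp$ is bijective and induces zero on cohomology, so that summand is acyclic. The fixed subcomplex is therefore a quasi-isomorphic $B_\infty$-subalgebra on which $\sigma^\sharp$ is the identity. This proves (b).

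It remains to deduce (a) from (d). Hochschild cohomology of finite-dimensional algebras commutes with extension of scalars, so we may take $\kk$ to be algebraically closed. For $F\in\End(W)$, define $F^*$ by $\gen{Fv,w}=\gen{v,F^*w}$. The map $F\mapsto F^*$ is an anti-automorphism of $\End(W)$ that preserves traces, and
\[
\sigma^*=\sigma^{-1},\qquad F^{**}=\sigma F\sigma^{-1}.
\]

Let $\Delta$ be a generator. The central element $\omega$ has weight $2$, and $e\omega=0$ because $e$ takes values in the radical. As $\Delta(\omega)=0$, \eqref{eq:euler} gives $t_0=2$.

Given $F\in\End(W)$, let $b_F$ be the $2$-cochain with $b_F(v,w)=\gen{v,Fw}\omega$ on $W\ot W$ that vanishes on the other homogeneous summands of $A\ot A$. It is a cocycle, since it is a combination of cup products of derivations $A\to\kk$ followed by the bimodule map $\kk\to A$, $1\mapsto\omega$. It has weight zero, $eb_F=0$ and $tb_F=2b_F$. Since $2\neq0$, \eqref{eq:euler} shows that its class is a multiple of $e$. Taking components of weight zero, we find a derivation $\delta$ and a linear map $g$, both preserving degrees, such that
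\[
b_F(v,w)=v\,\delta(w)+v\,g(w)-g(vw)+g(v)\,w\qquad(v,w\in W).
\]
Write $g(\omega)=c\omega$ and $\delta(\omega)=c'\omega$. In $\End(W)$ we then have
\begin{equation}\label{eq:F}
F=\delta+g+g^*-c,\qquad \delta+\delta^*=c'.
\end{equation}
The second equality gives $\delta^{**}=\delta$, so $\delta$ commutes with $\sigma$.

Let $u$ be the unipotent part of $\sigma$ on $W$. By the uniqueness of Jordan decompositions $u^*=u^{-1}$. The map $N=u-u^{-1}$ is thus nilpotent, is a polynomial in $\sigma$, and satisfies $N^*=-N$. It commutes with $\delta$, so $\tr(N\delta)=\tr(N)=0$. Moreover $\tr(Ng^*)=-\tr((gN)^*)=-\tr(Ng)$. It follows from \eqref{eq:F} that $\tr(NF)=0$. Since $F$ was arbitrary, $N=0$, that is, $u^2=1$. As $u$ is unipotent and $2\neq0$, we conclude that $u=1$ and that $\sigma$ is semisimple.
\end{proof}

For instance, suppose that $2\neq0$ and let
\[
A=\kk\langle x,y\rangle/(x^2,\;xy+yx,\;y^2-xy),\qquad\omega=xy.
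\]
This algebra has dimension $4$, and $\sigma(x)=-x$, $\sigma(y)=-y-2x$. All five conditions therefore fail. In characteristic zero, Proposition~\ref{prop:obs} shows that $\sigma^\sharp$ even has infinite order up to homotopy. No smaller example exists. Indeed, the only non-commutative algebra of dimension at most $3$ is that of upper triangular $2\times2$ matrices, which is not Frobenius, and a commutative Frobenius algebra has $\sigma=\id$.

\subsubsection{An example: an algebra of dimension five}

Let $\kk$ be any field, let $W$ have basis $x,y,z$, and let $A=A(W)$ be given by
\[
xz=zx=y^2=yz=\omega,\qquad x^2=xy=yx=zy=z^2=0.
\]
The form on $W$ has determinant $-1$, and the center of $A$ is spanned by $1$, $x$ and $\omega$. The derivation $xe$ sends $z$ to $\omega$ and kills $x$ and $y$, so it equals the inner derivation $\ad(y)$. Hence $ex=0$ in $\HH^1(A)$, and also $e\omega=0$.

If there were a generator, it would vanish on $\HH^0(A)$, and \eqref{eq:euler} would give $(t-1)x=0$ and $(t-2)\omega=0$. This means that $t_0=1$ and $t_0=2$, which is absurd. So (d) fails. The implications by which each of the other conditions leads to (d) do not depend on the characteristic, so those conditions fail too. This completes the proof of Theorem~\ref{thm:sharp}. \qed

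\subsubsection{An example: the Jordan plane}

Suppose that $2\neq0$ and let $A=\kk\langle x,y\rangle/(yx-xy-x^2)$. This is a Koszul twisted Calabi--Yau algebra of dimension $2$. Restricting cochains to the Koszul resolution shows that $\HH^*(A)$ is the cohomology of a complex $A\to A^2\to A$. In it, a $2$-cocycle is represented by its value on $r=y\ot x-x\ot y-x\ot x$. Thus $\HH^3(A)=0$, the space $\HH^n(A)$ is a direct sum of components of weights at least $-n$, and there is a non-zero class $b\in\HH^2(A)$ of weight $-2$.

The derivation $\partial$ with $\partial(x)=0$ and $\partial(y)=1$ has weight $-1$, so it is not inner. Up to sign, the value of $e\partial$ on $r$ is $x$. The coboundary of a $1$-cochain with $x\mapsto1$ and $y\mapsto0$ takes the value $\pm2x$ on $r$. Hence $e\partial=0$ in cohomology, and $eb=0$ for reasons of degree.

If there were a generator, \eqref{eq:euler} would give
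\[
(t+1)\partial=e\Delta(\partial),\qquad (t+2)b=e\Delta(b).
\]
The right-hand sides have weights at least $0$ and $-1$, respectively. Comparing components of weights $-1$ and $-2$, we find $t_0=-1$ and $t_0=-2$, which is absurd.

By Proposition~\ref{prop:obs}, then, $S^{-2}$ cannot be replaced by the identity in Theorem~\ref{thm:dg}(iii). Niels Kowalzig and Ulrich Krähmer \cite[Theorem 1.7]{KK} construct a Batalin--Vilkovisky structure on the cohomology of a twisted Calabi--Yau algebra whose automorphism $\mu$ is semisimple. This example also shows that their hypothesis cannot be omitted.

\end{document}
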